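\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\xx}{{\bf x}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theo}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Poisson boundary of free-by-cyclic groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gautero and Math\'eus proved that the Poisson boundary of a free-by-cyclic group,
for a non-degenerate random walk with finite first moment, is the boundary of the
free subgroup. We give a short proof, which treats all automorphisms alike and
requires only finite entropy. Besides Kaimanovich's entropy criterion, its main
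ingredient is the fact that a path in a weighted tree crosses few light edges. The
method also applies to extensions of hyperbolic groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\mu$ be a probability measure on a countable group $G$. We always assume that
$\mu$ is {\em non-degenerate}: every element of $G$ is a product of elements of its
support. Call a function $\varphi$ on $G$ {\em $\mu$-harmonic}, and a probability
measure $\lambda$ on a $G$-space $X$ {\em $\mu$-stationary}, when respectively
\[
\varphi(g)=\sum_h\mu(h)\varphi(gh)\ \mbox{ for all } g\in G,
\qquad\qquad \lambda=\sum_h\mu(h)\,h\lambda .
\]
A stationary measure turns each $\psi\in L^\infty(X,\lambda)$ into a bounded harmonic
function $g\mapsto\langle\psi,g\lambda\rangle$. When this correspondence is an
isometry onto the space of all bounded harmonic functions, $(X,\lambda)$ is the
{\em Poisson boundary} of $(G,\mu)$.

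\medskip

Suppose that $G$ has a normal subgroup $F$ which is free of finite rank at least $2$.
Conjugation by an element of $G$ induces a homeomorphism of the space $\partial F$ of
infinite reduced words, so that $\partial F$ is a $G$-space. If $G/F\cong\mz$, that is,
if $G\cong F\rtimes_\alpha\mz$ for some automorphism $\alpha$, we call $G$ a {\em cyclic
extension} of $F$. Our purpose is to give a simple proof of the following result.

\begin{theo}\label{main}
Let $G$ be a cyclic extension of $F$, and let $\mu$ be a non-degenerate probability
measure on $G$ whose entropy $H(\mu)=-\sum\mu(g)\log\mu(g)$ is finite. Then
$\partial F$ carries exactly one $\mu$-stationary probability measure $\lambda$, and
the Poisson boundary of $(G,\mu)$ is $(\partial F,\lambda)$.
\end{theo}

For measures with a finite first moment, this is the main theorem of Gautero and
Math\'eus \cite[Theorem 1]{GM}. The moments in their proof are taken with respect to a
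finite word gauge. A finite first moment for such a gauge, or for any gauge of at most
exponential growth, implies finite entropy \cite[Lemma 5.2]{Kaim}, so Theorem
\ref{main} contains their result. Without finite entropy, the Poisson boundary may be
larger than $\partial F$ already for a walk on $F$ itself, as shown by Chawla and Frisch
\cite{CF}.

\medskip

Vershik and Malyutin \cite[Theorem 1]{VM} had proved earlier, for an arbitrary quotient
$G/F$, that the stationary measure is unique and that $(\partial F,\lambda)$ is a quotient
of the Poisson boundary. To show that this quotient is everything, Gautero and Math\'eus
apply Kaimanovich's strip criterion \cite{Kaim} to compactifications of $G$ built from
$\alpha$-projectively invariant $\mr$-trees. When $\alpha$ grows exponentially they use the
relative hyperbolicity of $G$. When it grows polynomially they use a finite index subgroup
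and a product of two trees. In both cases they return to $\partial F$ through a map due to
Levitt and Lustig.

\medskip

A second approach has since become available. Genevois and Horbez \cite{GH} proved that
$F\rtimes_\alpha\mz$ is acylindrically hyperbolic if and only if $\alpha$ has infinite order
in ${\rm Out}(F)$. The Poisson boundary of such a group is the boundary of an auxiliary
hyperbolic space. This is due to Maher and Tiozzo \cite{MT} under a moment condition, and to
Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} for all measures of finite entropy. The
latter authors reconstruct the position of the walk from data recorded along good and bad
time intervals, an argument which they simplify in \cite{CFFT2}. On this route one still has
to compare the auxiliary boundary with $\partial F$.

\medskip

Our proof uses none of these results. It needs no information on $\alpha$, no metric on
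$G$ and no strips. The one substantial theorem we quote is Kaimanovich's general entropy
criterion, which also underlies both approaches above. With the usual error terms, the method
gives more:

\begin{theo}\label{hyperbolic}
Let $\Gamma$ be a non-elementary hyperbolic group which is normal in a countable group $G$,
and let $\mu$ be a non-degenerate probability measure on $G$. Then $\partial\Gamma$ carries
exactly one $\mu$-stationary probability measure $\lambda$. If $\mu$ has finite entropy and
its image on $G/\Gamma$ has trivial Poisson boundary, then the Poisson boundary of $(G,\mu)$
is $(\partial\Gamma,\lambda)$.
\end{theo}

This contains \cite[Theorem 4]{GM}, as well as the case of linearly growing automorphisms
of surface groups, which was left open there. (For graph manifold groups, Malyutin and
Svetlov \cite{MS} gave another description, by the ends of a tree.) Taking $G=\Gamma$, one
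recovers the theorem of \cite{CFFT} on hyperbolic groups.

\medskip

Section \ref{method} explains the idea and states a detailed form of Theorem \ref{main}.
Section \ref{walks} collects the facts on random walks. The proof is carried out in Sections
\ref{convergence} and \ref{maximality}. The last two sections are not needed for it: Section
\ref{hyp} proves Theorem \ref{hyperbolic}, and Section \ref{examples} discusses the
hypothesis on the quotient.

\section{The method}\label{method}

Let $\xi\in\partial F$ be the limit of the random walk $\{x_n\}$. By the entropy criterion,
it is enough to produce from $\xi$ a list of subexponential size which contains $x_n$ with
probability bounded away from zero. The coset of $x_n$ modulo $F$ costs little, since it
performs a random walk on $\mz$. Fix this coset $tF$ and write $x_n=tw$. With definite
probability $w$ is a prefix of $t^{-1}\xi$. The difficulty is that $F$ may be exponentially
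distorted in $G$, so that the length of $w$ leaves exponentially many prefixes to choose from.

\medskip

We therefore sort the prefixes by harmonic measure instead of length. Give each vertex of the
Cayley tree of $F$ the probability that $t^{-1}\xi$ passes through it. Every vertex has a
{\em light} child, which carries at most half of its weight. With definite probability the ray
$t^{-1}\xi$ leaves $w$ through the light child, because the future increments of the walk are
independent of $x_n$. Moreover, finite entropy forces the weight of this child to be typically at least
$e^{-O(n)}$. But a ray can enter only $O(n)$ light children before its weight drops below that
level. This leaves $O(n)$ candidates for $w$.

\medskip

The count of light edges is borrowed from the heavy path decomposition of Sleator and Tarjan
\cite{ST}, and the lower bound on the weight is the easy half of a shadow lemma in the manner
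of Sullivan \cite{Sul}. Here is the precise statement that we prove.

\begin{theorem}\label{detailed}
Let $F$ be a free group of finite rank at least $2$ which is normal in a countable group $G$,
and let $\mu$ be a non-degenerate probability measure on $G$. Then:
\begin{enumerate}
\item There is a unique $\mu$-stationary probability measure $\lambda$ on $\partial F$. It has
full support and no atoms.
\item Along almost every path $\{x_n\}$ of the random walk, $x_n\lambda$ converges weakly to a
Dirac measure $\delta_{x_\infty}$, and $x_\infty$ has distribution $\lambda$.
\item If $\mu$ has finite entropy and its image on $G/F$ has trivial Poisson boundary, then
$(\partial F,\lambda)$ is the Poisson boundary of $(G,\mu)$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows, since random walks on $\mz$ have trivial Poisson boundary \cite{CD}.
Items (1) and (2) are the theorem of Vershik and Malyutin; we include a short proof. Item (2)
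says that $x_n\to x_\infty$ for the topology induced on $G\cup\partial F$ by the maps
$g\mapsto g\lambda$ and $\xi\mapsto\delta_\xi$.

\section{Random walks, boundaries and entropy}\label{walks}

The random walk is the sequence $\xx=\{x_n\}$, $x_n=h_1\cdots h_n$, where the $h_i$ are
independent with distribution $\mu$. We write $\PP$ for its law and $\EE$ for the expectation.
The distribution of $x_n$ is $\mu^{*n}$. The shifted path
$\xx^{(n)}=\{x_n^{-1}x_{n+k}\}_{k\geq0}$ has law $\PP$ and is independent of $x_1,\dots,x_n$.

\subsection{Limit measures}

The material of this subsection is classical, and is due to Furstenberg \cite{Fu} and to
Guivarc'h and Raugi \cite{GR}.

\begin{lemma}\label{martingale}
Let $\varphi$ be a bounded $\mu$-harmonic function. Almost surely, the sequences
$\varphi(x_ng)$, $g\in G$, all converge to the same limit.
\end{lemma}

\begin{proof}
The bounded martingale $M_n=\varphi(x_n)$ converges almost surely. Given $g$, choose $k$ with
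$\mu^{*k}(g)>0$. Then
\[
\mu^{*k}(g)\sum_n\EE\big(\varphi(x_ng)-M_n\big)^2\leq\sum_n\EE(M_{n+k}-M_n)^2
=\sum_n\big(\EE M_{n+k}^2-\EE M_n^2\big)\leq k\|\varphi\|_\infty^2 .
\]
Hence $\varphi(x_ng)-M_n\to0$ almost surely.
\end{proof}

Let $G$ act by homeomorphisms on a non-empty compact metrizable space $X$. By compactness, $X$
carries a $\mu$-stationary probability measure; let $\lambda$ be any such measure. Apply the
lemma to $\varphi(g)=\langle\psi,g\lambda\rangle$, for $\psi$ in a countable dense subset of
$C(X)$. This gives, for almost every $\xx$, a probability measure $\lambda_\xx$ such that
\begin{equation}\label{limit}
x_ng\lambda\longrightarrow\lambda_\xx\quad\mbox{weakly, for every } g\in G .
\end{equation}
One has $\EE\lambda_\xx=\lambda$ by stationarity, and $\lambda_\xx=x_n\lambda_{\xx^{(n)}}$ by
construction.

\medskip

If $\lambda_\xx$ is almost surely a Dirac measure $\delta_{x_\infty}$, then $(X,\lambda)$ is
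called a {\em $\mu$-boundary}. In that case $x_\infty$ has distribution $\lambda$, and for every
$g\in G$ and every Borel set $E\subset X$,
\begin{equation}\label{markov}
\mu^{*n}(g)\,\lambda(g^{-1}E)\;=\;\PP(x_n=g,\ x_\infty\in E)\;\leq\;\lambda(E).
\end{equation}

\subsection{The entropy criterion}

For a $\mu$-boundary $(X,\lambda)$, let $p_n^\xi$ be the conditional distribution of $x_n$
given $x_\infty=\xi$.

\begin{theorem}[{Kaimanovich \cite[Theorems 4.5 and 4.6]{Kaim}}]\label{entropy}
Assume that $\mu$ has finite entropy, and let $(X,\lambda)$ be a $\mu$-boundary. Then
$-\frac1n\log p_n^{x_\infty}(x_n)$ converges almost surely to a finite constant $h_X\geq0$.
This constant vanishes if and only if $(X,\lambda)$ is the Poisson boundary.
\end{theorem}

When $X$ is a point one has $p_n^\xi=\mu^{*n}$, and the statement is due to Derriennic
\cite{De} and to Kaimanovich and Vershik \cite{KV}.

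\subsection{Shadows}

We shall use Theorem \ref{entropy} through the following notion.

\begin{definition}
Let $N$ be a normal subgroup of $G$ and $(X,\lambda)$ a $\mu$-boundary. A {\em system of light
shadows relative to $N$} is a family of Borel sets $\Sigma(g)\subset X$, $g\in G$, such that for
some constants $c,C>0$:
\begin{itemize}
\item[(S1)] $\lambda(g^{-1}\Sigma(g))\geq c$ for every $g\in G$;
\item[(S2)] if the shadows of $k$ distinct elements of one coset of $N$ have a common point,
then one of these shadows has $\lambda$-measure at most $2^{-k/C}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{criterion}
Assume that $\mu$ has finite entropy and that its image $\bar\mu$ on $G/N$ has trivial Poisson
boundary. Then any $\mu$-boundary $(X,\lambda)$ with a system of light shadows relative to $N$ is
the Poisson boundary of $(G,\mu)$.
\end{proposition}

\begin{proof}
Suppose that $h=h_X>0$. Fix a large constant $L$, and let $A_n(\xi)$ be the set of $g\in G$ such
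that
\[
\mu^{*n}(g)\geq e^{-nL},\qquad \bar\mu^{*n}(gN)\geq e^{-nh/3},\qquad
p_n^\xi(g)\leq e^{-2nh/3},\qquad \xi\in\Sigma(g).
\]
Take $(g,\xi)=(x_n,x_\infty)$. The first three conditions hold with probability tending to $1$,
by Theorem \ref{entropy} applied in turn to the one-point boundary of $(G,\mu)$, to the one-point
boundary of $(G/N,\bar\mu)$, and to $X$. The fourth holds with probability at least $c$, by
\eqref{markov} and (S1). Thus $\liminf\PP(x_n\in A_n(x_\infty))\geq c$.

On the other hand, \eqref{markov} and (S1) give $\lambda(\Sigma(g))\geq ce^{-nL}$ for all
$g\in A_n(\xi)$. By (S2), the set $A_n(\xi)$ has $O(n)$ elements in each coset, uniformly in $\xi$
and in the coset. It meets at most $e^{nh/3}$ cosets. Hence
\[
\PP\big(x_n\in A_n(x_\infty)\big)=\int p_n^\xi\big(A_n(\xi)\big)\,d\lambda(\xi)
\leq O(n)\,e^{nh/3}e^{-2nh/3}\longrightarrow0 ,
\]
a contradiction. So $h_X=0$.
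\end{proof}

\section{Convergence to the boundary of the free group}\label{convergence}

In this section we prove Items (1) and (2) of Theorem \ref{detailed}. Fix a basis of $F$; its
elements and their inverses are the {\em letters}. For a reduced word $w$, let
$[w]\subset\partial F$ be the open and closed set of infinite reduced words with prefix $w$. All
we need to know about the action of $G$ on $\partial F$ is that it is an action by homeomorphisms
in which $F$ acts by left multiplication. In particular, every orbit is dense.

\medskip

The first lemma is a form of the familiar fact that two elements of $F$ commute when their axes
have a long overlap.

\begin{lemma}\label{words}
If $u,v\in F$ do not commute, then one of the elements $u$, $v$, $u^{-2}vu^2$, $v^{-2}uv^2$ is not
cyclically reduced.
\end{lemma}

\begin{proof}
Suppose that all four are cyclically reduced, and by symmetry that $|v|\leq|u|$. The elements $w$
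for which $w^{-1}vw$ is cyclically reduced are the vertices of the axis of $v$, that is, the
prefixes of $v^\infty=vvv\cdots$ and of $v^{-\infty}$. After replacing $v$ by $v^{-1}$ if
necessary, the reduced word $uu$ is therefore a prefix of $v^\infty$. In particular $v$ is a prefix
of $u$. Then $uv$ and $vu$ are prefixes of $v^\infty$ of the same length, so $uv=vu$.
\end{proof}

\begin{lemma}\label{dirac}
Let $\lambda$ and $m$ be probability measures on $\partial F$, and let $(g_n)$ be a sequence in $G$
such that $g_nf\lambda\to m$ weakly for every $f\in F$. Then $m$ is a Dirac measure.
\end{lemma}

\begin{proof}
Suppose that the support of $m$ contains two distinct points, with longest common prefix $w$.
Replacing $g_n$ by $w^{-1}g_n$ and $m$ by $w^{-1}m$, we may assume that these points begin with
different letters.

Let $a,b$ be two distinct basis elements, and apply Lemma \ref{words} to $g_nag_n^{-1}$ and
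$g_nbg_n^{-1}$. After passing to a subsequence, there are a fixed
$f\in\{a,b,a^{-2}ba^2,b^{-2}ab^2\}$ and a fixed letter $s$ such that the reduced word
$u_n=g_nfg_n^{-1}$ begins with $s$ and ends with $s^{-1}$. The same is then true of every non-zero
power of $u_n$. Such a power maps $Y=\partial F\setminus[s]$ into $[s]$, so the sets $u_n^iY$,
$i\in\mz$, are pairwise disjoint. Since $g_nf^i=u_n^ig_n$, we get for every $k$
\[
\sum_{i=1}^k(g_nf^i\lambda)(Y)=\sum_{i=1}^k(g_n\lambda)(u_n^{-i}Y)\leq1 .
\]
As $Y$ is open and closed, letting $n\to\infty$ gives $k\,m(Y)\leq1$. Hence $m(Y)=0$. This is
absurd, because $Y$ contains one of our two points of the support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{detailed}, Items (1) and (2)]
Let $\lambda$ be a $\mu$-stationary probability measure on $\partial F$. By \eqref{limit} and Lemma
\ref{dirac}, $\lambda_\xx$ is almost surely a Dirac measure, which gives Item (2). If $\lambda'$ is
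another stationary measure, the same applies to $\frac12(\lambda+\lambda')$. Hence
$\lambda_\xx=\lambda'_\xx$ almost surely, and taking expectations gives $\lambda=\lambda'$.

If a non-empty open set had measure zero, so would all its translates, by \eqref{markov}; but these
cover $\partial F$. Finally, if $\lambda$ had atoms, then by stationarity those of maximal mass would
form a finite $G$-invariant set, whereas all orbits are infinite.
\end{proof}

\section{Maximality of the boundary of the free group}\label{maximality}

By Proposition \ref{criterion}, the following statement gives Item (3) of Theorem \ref{detailed},
and so completes the proof of Theorem \ref{main}.

\begin{proposition}\label{light}
The $\mu$-boundary $(\partial F,\lambda)$ has a system of light shadows relative to $F$.
\end{proposition}

\begin{proof}
We treat each coset separately. Choose a representative $t$ and put $m=t^{-1}\lambda$. For $w\in F$,
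the set $[w]$ is the disjoint union of the sets $[ws]$, where $s$ runs over the letters such that $ws$
is reduced. There are at least two such letters, so one of them, say $s_w$, satisfies
\[
m[ws_w]\leq\tfrac12\,m[w].
\]
For $g=tw$ we set $\Sigma(g)=g[s_w]=t[ws_w]$. Thus $\lambda(\Sigma(g))=m[ws_w]$.

Condition (S1) holds with $c=\min_s\lambda[s]$, which is positive since $\lambda$ has full support.
For (S2), let $\xi$ lie in the shadows of $k$ distinct elements $tw_1,\dots,tw_k$. The words
$w_is_{w_i}$ are all prefixes of $t^{-1}\xi$. If we number them by increasing length, then
$[w_{i+1}]\subset[w_is_{w_i}]$, whence
\[
m[w_{i+1}s_{w_{i+1}}]\leq\tfrac12\,m[w_{i+1}]\leq\tfrac12\,m[w_is_{w_i}].
\]
Since $m[w_1s_{w_1}]\leq\frac12$, we obtain $\lambda(\Sigma(tw_k))\leq2^{-k}$.
\end{proof}

\section{Extensions of hyperbolic groups}\label{hyp}

We now prove Theorem \ref{hyperbolic}. Fix a finite symmetric generating set $S$ of $\Gamma$, with word
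length $|\cdot|$, word metric $d$ and balls $B_r$ about the identity $1$. The Gromov product
$(y|z)_w=\frac12(d(y,w)+d(z,w)-d(y,z))$ is extended to $y,z\in\Gamma\cup\partial\Gamma$ by taking lower
limits, and we write $(y|z)$ for $(y|z)_1$. It is $\Gamma$-invariant and lower semicontinuous, it is
infinite exactly when $y=z\in\partial\Gamma$, and $(y|z)_w\geq(y|z)-|w|$.

\medskip

We use the following standard facts, see \cite{GdlH,Bow}. The group $\Gamma$ has exponential growth. Its
boundary is an infinite compact metrizable space on which it acts with dense orbits, and conjugation
extends this action to $G$. The action of $\Gamma$ on the space of triples of distinct boundary points is
properly discontinuous. Finally, there is an integer $\delta>0$ such that, for all $w\in\Gamma$ and
$p,y,z\in\Gamma\cup\partial\Gamma$,
\begin{equation}\label{delta}
(y|z)_w\geq\min\{(y|p)_w,(p|z)_w\}-\delta,\qquad\quad (w|z)\geq|w|-(1|z)_w-\delta ,
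\end{equation}
and such that any two distinct points $\xi,\eta\in\partial\Gamma$ are joined by a geodesic
$\gamma\colon\mz\to\Gamma$ with $d(w,\gamma)\leq(\xi|\eta)_w+\delta$ for all $w\in\Gamma$.

\subsection{Convergence}

\begin{proposition}\label{hypdirac}
For every $\mu$-stationary probability measure $\lambda$ on $\partial\Gamma$, the space
$(\partial\Gamma,\lambda)$ is a $\mu$-boundary.
\end{proposition}

\begin{proof}
Let $Z=Z(\xx)$ be the support of $\lambda_\xx$. We first use the classical device of passing to triples.
Let $D$ be an open, relatively compact subset of the space of distinct triples. There is $M$ such that no
triple lies in $wD$ for more than $M$ elements $w\in\Gamma$. Since $x_n\Gamma=\Gamma x_n$,
\[
\sum_{f\in\Gamma}(x_nf\lambda)^{\otimes3}(D)=\sum_{w\in\Gamma}(x_n\lambda)^{\otimes3}(w^{-1}D)\leq M .
\]
By \eqref{limit}, each of the infinitely many terms on the left has lower limit at least
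$\lambda_\xx^{\otimes3}(D)$. So $\lambda_\xx^{\otimes3}(D)=0$ for all $D$, and $Z$ has at most two points.

\medskip

Suppose that $Z$ has two points with positive probability. Choose an integer $R$ such that
$\PP(Z\in\mathcal D)>0$, where $\mathcal D$ is the set of pairs $\{\xi,\eta\}$ with $(\xi|\eta)\leq R$, and
put $\varphi(g)=\PP(gZ\in\mathcal D)$. Since $Z(\xx)=x_nZ(\xx^{(n)})$, the function $\varphi$ is harmonic
and $\varphi(x_n)=\PP(Z\in\mathcal D\mid x_1,\dots,x_n)$. The latter tends to $1$ almost surely on the event
$Z\in\mathcal D$. Fix $r\geq1$. By Lemma \ref{martingale} there is $g\in G$ with $\varphi(gf)>1-1/|B_r|$ for
all $f\in B_r$. Hence some value of $Z$ satisfies $gfZ\in\mathcal D$ for all $f\in B_r$ at once.

Write $gZ=\{\xi,\eta\}$ and $\theta(f)=gfg^{-1}$. As $B_r$ is symmetric, we have
$(\xi|\eta)_{\theta(f)}\leq R$ for all $f\in B_r$. So there are a geodesic $\gamma$ and a map
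$\tau\colon B_r\to\mz$ with $d(\theta(f),\gamma(\tau(f)))\leq R'$, where $R'=R+\delta$. The map $\tau$ is at
most $|B_{R'}|$-to-one. If $s\in S$ and $f,fs\in B_r$, then $\tau(fs)-\tau(f)$ lies within $2R'$ of
$\pm|\theta(s)|$. These differences thus belong to a set of at most $q=2|S|(4R'+1)$ integers. Each number
$\tau(f)-\tau(1)$ is a sum of at most $r$ of them, so $\tau$ takes at most $(r+1)^q$ values. Therefore
$|B_r|\leq|B_{R'}|(r+1)^q$. Since $R'$ and $q$ do not depend on $r$, this contradicts exponential growth.
\end{proof}

Exactly as in Section \ref{convergence}, it follows that the stationary measure $\lambda$ is unique and has
full support.

\subsection{Maximality}

\begin{proposition}\label{hyplight}
The $\mu$-boundary $(\partial\Gamma,\lambda)$ has a system of light shadows relative to $\Gamma$.
\end{proposition}

\begin{proof}
Fix distinct points $p_1,p_2,p_3\in\partial\Gamma$ and an integer $R>2\delta+\max_{i\neq j}(p_i|p_j)$.
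Consider the non-empty open subsets of $\partial\Gamma$
\[
U_i=\{\eta:(\eta|p_i)>R+\delta\}\ \subset\ V_i=\{\eta:(\eta|p_i)>R\}.
\]
By \eqref{delta}, no $z\in\Gamma\cup\partial\Gamma$ satisfies $(z|p_i)>R-\delta$ for two indices $i$. So the
$V_i$ are disjoint, and for each $w\in\Gamma$ we can choose two indices $i\neq j$ such that $(w^{-1}|p_i)$ and
$(w^{-1}|p_j)$ are at most $R-\delta$. Then $(w^{-1}|\eta)\leq R$ for $\eta\in V_i\cup V_j$, again by
\eqref{delta}. Put $W(w)=wV_i\cup wV_j$. Every $\eta\in W(w)$ has $(1|\eta)_w\leq R$, whence
\begin{equation}\label{behind}
(w|\eta)\geq|w|-R-\delta\qquad\mbox{for all }\eta\in W(w).
\end{equation}

Choose a representative $t$ of a coset of $\Gamma$ and put $m=t^{-1}\lambda$. For each $w$, name the two
indices so that $m(wV_i)\leq m(wV_j)$, and set
\[
V(w)=wV_i,\qquad U(w)=wU_i,\qquad \Sigma(tw)=tU(w).
\]
Then $\lambda(\Sigma(tw))\leq m(V(w))\leq\frac12m(W(w))$, and (S1) holds with $c=\min_i\lambda(U_i)$.

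\medskip

Let $K=2R+4\delta$, and suppose that $\xi\in U(w)\cap U(w')$ with $|w|\leq|w'|$. We apply \eqref{delta} and
\eqref{behind} in each of two cases.
\begin{itemize}
\item If $|w'|<|w|+K$, then $(w|w')\geq|w|-R-2\delta$, and so $d(w,w')\leq2K$.
\item If $|w'|\geq|w|+K$, then every $\eta\in W(w')$ has $(\xi|\eta)\geq|w'|-R-2\delta$, and so
$(\xi|\eta)_w\geq R+2\delta$. Writing $U(w)=wU_i$, we also have $(\xi|wp_i)_w>R+\delta$. Hence
$(\eta|wp_i)_w>R$. This shows that $W(w')\subset V(w)$, and therefore $m(V(w'))\leq\frac12m(V(w))$.
\end{itemize}
Now take $k$ distinct elements $w$ whose sets $U(w)$ have a common point. Select a shortest one, remove all
those whose length exceeds its length by less than $K$, and repeat. By the first case each step removes at most
$C=|B_{2K}|$ elements, counting the selected one, so at least $k/C$ elements are selected. By the second case
the last of them satisfies $m(V(w))\leq2^{-k/C}$. This is (S2).
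\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperbolic}]
Uniqueness was noted after Proposition \ref{hypdirac}. The second assertion follows from Propositions
\ref{hypdirac}, \ref{hyplight} and \ref{criterion}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Abelian quotients}

If $G/\Gamma$ is abelian, the hypothesis on the quotient holds for every $\mu$ \cite{CD}. Theorem
\ref{hyperbolic} thus applies to all the groups $\Gamma\rtimes\mz^k$ and all non-degenerate measures of finite
entropy on them, whatever the growth of the automorphisms. This includes the fundamental group of every bundle
over the circle whose fibre is a closed hyperbolic surface. Its Poisson boundary is the circle at infinity of the
fibre.

\subsection{Non-amenable quotients}

The hypothesis on the quotient cannot simply be dropped. Let $G=F\times F'$, where $F'$ is free of rank at least
$2$. Then $F'$ acts trivially on $\partial F$, so the harmonic functions coming from $\partial F$ are
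$F'$-invariant. But the quotient $G/F\cong F'$ has non-constant bounded harmonic functions, and their lifts to $G$
are not $F'$-invariant. Hence $\partial F$ is not the Poisson boundary. Presenting $G$ as a semi-direct product over
inner automorphisms does not change its action on $F$ by conjugation. For this action, the statement on direct
products in \cite[Theorem 3]{GM} therefore requires the second factor to be cyclic.

\medskip

Vershik and Malyutin \cite{VM} conjectured that $\partial F$ is the Poisson boundary whenever $G\to{\rm Aut}(F)$ is
injective, and \cite[Theorem 2]{GM} concerns a case of this with polynomially growing automorphisms. Our argument
covers these groups only when the walk on $G/F$ has trivial boundary.

\begin{thebibliography}{99}

\bibitem{Bow} B.~H. Bowditch, {\em Convergence groups and configuration spaces}, in: Geometric group theory down
under (Canberra, 1996), de Gruyter, 1999, 23--54.

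\bibitem{CFFT} K.~Chawla, B.~Forghani, J.~Frisch and G.~Tiozzo, {\em The Poisson boundary of hyperbolic groups
without moment conditions}, arXiv:2209.02114.

\bibitem{CFFT2} K.~Chawla, B.~Forghani, J.~Frisch and G.~Tiozzo, {\em The Poisson boundary of discrete subgroups of
semisimple Lie groups without moment conditions}, arXiv:2509.02500.

\bibitem{CF} K.~Chawla and J.~Frisch, {\em Non-realizability of the Poisson boundary}, arXiv:2506.14029.

\bibitem{CD} G.~Choquet and J.~Deny, {\em Sur l'\'equation de convolution $\mu=\mu*\sigma$}, C. R. Acad. Sci. Paris
{\bf 250} (1960), 799--801.

\bibitem{De} Y.~Derriennic, {\em Quelques applications du th\'eor\`eme ergodique sous-additif}, Ast\'erisque
{\bf 74} (1980), 183--201.

\bibitem{Fu} H.~Furstenberg, {\em Boundary theory and stochastic processes on homogeneous spaces}, Proc. Sympos. Pure
Math. {\bf 26} (1973), 193--229.

\bibitem{GM} F.~Gautero and F.~Math\'eus, {\em Poisson boundary of groups acting on $\mr$-trees}, Israel J. Math.
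{\bf 191} (2012), 585--646; arXiv:0911.0616. Theorem numbers refer to the version of January 2011.

\bibitem{GH} A.~Genevois and C.~Horbez, {\em Acylindrical hyperbolicity of automorphism groups of infinitely-ended
groups}, J. Topol. {\bf 14} (2021), 963--991.

\bibitem{GdlH} \'E.~Ghys and P.~de la Harpe (eds.), {\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov},
Progr. Math. {\bf 83}, Birkh\"auser, 1990.

\bibitem{GR} Y.~Guivarc'h and A.~Raugi, {\em Fronti\`ere de Furstenberg, propri\'et\'es de contraction et
th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete {\bf 69} (1985), 187--242.

\bibitem{Kaim} V.~A. Kaimanovich, {\em The Poisson formula for groups with hyperbolic properties}, Ann. of Math. (2)
{\bf 152} (2000), 659--692.

\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, {\em Random walks on discrete groups: boundary and entropy}, Ann.
Probab. {\bf 11} (1983), 457--490.

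\bibitem{MT} J.~Maher and G.~Tiozzo, {\em Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. {\bf 742}
(2018), 187--239.

\bibitem{MS} A.~Malyutin and P.~Svetlov, {\em Poisson--Furstenberg boundaries of fundamental groups of closed
3-manifolds}, arXiv:1403.2135.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan, {\em A data structure for dynamic trees}, J. Comput. System Sci.
{\bf 26} (1983), 362--391.

\bibitem{Sul} D.~Sullivan, {\em The density at infinity of a discrete group of hyperbolic motions}, Publ. Math.
Inst. Hautes \'Etudes Sci. {\bf 50} (1979), 171--202.

\bibitem{VM} A.~M. Vershik and A.~V. Malyutin, {\em Boundaries of braid groups and the Markov--Ivanovsky normal
form}, Izv. Math. {\bf 72} (2008), 1161--1186.

\end{thebibliography}

\end{document}
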